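\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\Bl}{\B_\bla}
\newcommand{\Blo}{\B^0_\bla}
\newcommand{\Ol}{{\mathcal O}_\bla}
\newcommand{\Olo}{{\mathcal O}^0_\bla}
\newcommand{\Vl}{\V^S_\bla}
\newcommand{\Vlo}{\V^{S,0}_\bla}
\newcommand{\glt}{\mathfrak{gl}_2}
\newcommand{\der}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wr}{Wr}
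\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The $\glt$ Bethe algebra with a nilpotent twist]
{A short proof of the structure theorem for the $\glt$ Bethe algebra
with a nilpotent twist}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mukhin, Tarasov and Varchenko identified the $\glt$ Bethe algebra of a
nilpotent matrix, acting on a deformed isotypical component, with the algebra
of functions on a thickened Schubert cell, and the component with the regular
representation. We give an elementary self-contained proof, based on a cyclic
vector and one explicit polynomial solution of the universal differential
equation. The corresponding theorem for the zero matrix is obtained as a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonians of the $\glt$ Gaudin model twisted by a $2\times2$ matrix $K$
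generate a commutative subalgebra of $U(\glt[t])$, the Bethe algebra. We write
$\B^0$ for this algebra if $K=0$, and $\B$ if
$K=\bigl(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\bigr)$. Both algebras act
on the space $\V^S$ of symmetric $(\C^2)^{\otimes n}$-valued polynomials in
$z_1,\dots,z_n$.

Let $\bla=(n-k,k)$ be a partition, $d=n-2k$, and $\A_d=\C[b]/(b^{d+1})$. By
\cite{MTV3}, the algebra $\B^0$ acts on the $\glt$-isotypical component
$\Vlo\subset\V^S$ through a quotient $\Blo$ isomorphic to the algebra $\Olo$ of
functions on a Schubert cell. The algebra $\B$ preserves a deformation $\Vl$ of
that component and acts on it through a quotient $\Bl$. The main result of
Mukhin, Tarasov and Varchenko in \cite{MTV4}, Theorems 8.1, 8.6 and 9.6 there,
has two parts. First, $\Bl$ is isomorphic to an algebra
$\Ol\simeq\A_d\otimes\Olo$ defined by conditions on Wronskians, and $\Vl$ is
its regular representation. Second, the $\Bl$-module $\Vl$ is isomorphic to the
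$\A_d\otimes\Blo$-module $\Vlo$. All of these isomorphisms are graded.

The proof in \cite{MTV4}, the only one known to us, passes from $\B^0$ to $\B$
by deforming generic eigenspaces of $\B^0$ into so-called Bethe eigenleaves.
It uses the description of the spectrum of $\B^0$ in \cite{MTV3} and the
theorem of \cite{MTV2} on the kernel of the universal differential operator.
Both were established by the Bethe ansatz. It also uses the graded characters
of Weyl modules and an elimination procedure for the Wronskian conditions.

The goal of this paper is to prove the same result, Theorems \ref{main} and
\ref{comparison} below, without any of these tools. We treat $\B$ first, since
it is the easier of the two algebras. There are three steps.

The generators of $\B$ are the elements $e_{21}\otimes t^j$, up to terms
preserving the weight, together with the symmetric polynomials. Therefore the
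highest weight vector of $\V^S$ is cyclic, and $\Vl$ is the regular
representation of $\Bl$.

An explicit polynomial $Q(u,v)$ with coefficients in $\V^S$ is annihilated by
the universal differential operator. This is checked by integration by parts.
By the first step, the coefficients of $Q$ give a matrix over $\Bl$. One row
and one column of that matrix define an epimorphism $\Ol\to\Bl$.

The algebra $\Ol$ is generated by $b$ and $n$ other elements. A further
relation among them would force a relation among the $n$ elementary symmetric
polynomials. Hence the epimorphism is an isomorphism.

The theorem on $\B^0$ then follows by setting $b=0$. Besides elementary algebra
and the finite-dimensional representations of $\glt$, we take for granted only
the commutativity and $\glt$-invariance properties stated in
Section~\ref{sec bethe}.

\medskip
Section \ref{sec setup} fixes the notation. In Section \ref{sec action} we
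construct the cyclic vector and the polynomial $Q$. The algebra $\Ol$ is the
subject of Section \ref{sec O}. The two parts of the theorem are proved in
Sections \ref{sec iso} and \ref{sec comp}.

\medskip
The idea that a regular nilpotent twist makes the highest weight vector cyclic
is due to Feigin, Frenkel and Rybnikov \cite{FFR}, who proved cyclicity for
irreducible finite-dimensional modules and their tensor products. Our formula
for $Q$ was suggested by the explicit solutions found for $K=0$ by Karp and
Purbhoo \cite{KP}, see the remark in Section~\ref{sec Q}. Twisted versions of
their operators are studied in \cite{ALTZ}, \cite{KMT}. The expansion at
infinity in Section~\ref{sec type} follows \cite{MTV3}, \cite{MTV4}, and
injectivity is tested on the top power of the nilpotent element in both
\cite{FFR} and \cite{MTV4}.

\section{Module $\V^S$ and Bethe algebras}
\label{sec setup}

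\subsection{$\glt[t]$-module $\V^S$}
Fix $n\geqslant1$. Let $e_{ij}$ be the matrix units of $\glt$, and let $V=\C^2$
have the highest weight vector $v_+$. An element $g\otimes t^r$ of $\glt[t]$
acts on $\V=V^{\otimes n}\otimes\C[z_1,\dots,z_n]$ as $\sum_sz_s^r\,g^{(s)}$,
where $g^{(s)}$ is $g$ in the $s$-th factor. We identify $\V$ with the
commutative algebra
\[
\C[z_1,\dots,z_n,x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)
\]
so that $v_+^{\otimes n}=1$ and $e_{21}^{(s)}$ is multiplication by $x_s$. The
group $S_n$ permutes the pairs $(z_s,x_s)$, and its invariants form a
$\glt[t]$-submodule $\V^S$.

We use the grading given by $\deg z_s=1$, $\deg x_s=-1$, and
$\deg(e_{ij}\otimes t^r)=r+j-i$. The number of factors $x_s$ in a monomial will
be called its {\it level}. Thus, level $m$ means $\glt$-weight $(n-m,m)$.
Let $\sigma_1,\dots,\sigma_n$ be the elementary symmetric polynomials in
$z_1,\dots,z_n$, and $W(u)=\prod_s(u-z_s)$.

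Throughout the paper,
\[
\bla=(n-k,k),\qquad 0\leqslant k\leqslant n/2,\qquad d=n-2k,\qquad
l=n-k+1=k+d+1 .
\]
Let $\V^S=\bigoplus_\bla\Vlo$ be the $\glt$-isotypical decomposition. Each
summand is nonzero, because evaluation at a point with distinct coordinates
maps $\V^S$ onto $V^{\otimes n}$ (interpolate on the $S_n$-orbit of the point
and symmetrize). The subspace $\Sing\Vlo$ of vectors killed by $e_{12}$ is the
level $k$ part of $\Vlo$, and we have a linear isomorphism
\begin{equation}
\label{strings}
\A_d\otimes\Sing\Vlo\to\Vlo,\qquad b^j\otimes y\mapsto e_{21}^j\,y .
\end{equation}

\subsection{Algebras $\B$ and $\B^0$}
\label{sec bethe}
Put $g(u)=\sum_{r\geqslant0}(g\otimes t^r)u^{-r-1}$. A prime or $\der$ denotes
the derivative in $u$. Define
\begin{gather*}
B_1(u)=B_1^0(u)=-e_{11}(u)-e_{22}(u),\\
B_2^0(u)=e_{11}(u)e_{22}(u)-e_{21}(u)e_{12}(u)-e_{22}'(u),\qquad
B_2(u)=B_2^0(u)+e_{21}(u).
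\end{gather*}
Let $B_{ij}$, $B^0_{ij}$ be the coefficients of $u^{-j}$ in $B_i(u)$,
$B_i^0(u)$. They have degree $j-i$ and generate the unital algebras $\B$ and
$\B^0$, respectively. Both algebras are commutative, and $\B^0$ commutes with
$\glt$, see \cite{G}, \cite{T}, \cite{MTV1}. In particular, $\B^0$ preserves
the level. Its image in $\End\Vlo$ is denoted $\Blo$.

On $\V$ we have
\begin{equation}
\label{generators}
B_{1j}=-\sum_s z_s^{j-1},\qquad B_{2j}=B^0_{2j}+\sum_s z_s^{j-1}x_s .
\end{equation}
So multiplication by any symmetric polynomial in $z_1,\dots,z_n$ is given by an
element of $\B$. Notice also that $B_{21}=e_{21}$, and that
$B^0_{22}=(e_{11}+1)e_{22}-e_{21}e_{12}$ acts on $\Vlo$ as the number
$c_\bla=kl$. These numbers are distinct for distinct $\bla$.

The {\it universal differential operator} is $\D=\der^2+B_1(u)\der+B_2(u)$.
Let $P_{rs}$ be the flip of the factors $r,s$ of $V^{\otimes n}$. It exchanges
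$x_r,x_s$ and fixes $z_1,\dots,z_n$. Since
$P_{rs}=\sum_{i,j}e_{ij}^{(r)}e_{ji}^{(s)}$, the series $B_2^0(u)$ acts on $\V$
as $\sum_{r<s}(1-P_{rs})(u-z_r)^{-1}(u-z_s)^{-1}$. Hence, on $\V$,
\begin{equation}
\label{gaudin}
\D=\der^2-\sum_{s=1}^n\frac1{u-z_s}\,(\der-H_s),\qquad
H_s=x_s+\sum_{r\ne s}\frac{1-P_{rs}}{z_s-z_r}\,.
\end{equation}

\section{Action of $\B$ on $\V^S$}
\label{sec action}

\subsection{Deformed isotypical components}
Following \cite{MTV4}, let $\Vl\subset\V^S$ be the generalized eigenspace of
$B_{22}$ for the eigenvalue $c_\bla$, and $\Bl$ the image of $\B$ in $\End\Vl$.
Both are graded. Let $\rho_\bla$ be the operator taking a vector to its
component of level $k$.

\begin{lem}
\label{components}
The following statements hold.
\begin{enumerate}
\item[(i)] $\V^S=\bigoplus_\bla\Vl$, the projectors $\Pi_\bla$ onto the
summands are polynomials in $B_{22}$, and $B_{22}-c_\bla$ is nilpotent on $\Vl$.
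\item[(ii)] On $\Vl$ we have $e_{21}^{d+1}=0$ and $e_{21}^d\ne0$.
\item[(iii)] The map $\rho_\bla$ induces an isomorphism
$\Vl/e_{21}\Vl\to\Sing\Vlo$ which transforms $B_{ij}$ into $B^0_{ij}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{generators}, for every polynomial $h$ the operator
$h(B_{22})-h(B^0_{22})$ strictly raises the level. In particular,
$\prod_\bla(B_{22}-c_\bla)$ strictly raises the level, so its $(n+1)$-st power
vanishes. This gives (i).

Write $\Pi_\bla=h_\bla(B_{22})$, where $h_\bla$ equals $1$ at $c_\bla$ and $0$
at the other eigenvalues of $B^0_{22}$. Then $\Pi^0_\bla=h_\bla(B^0_{22})$ is
the projector onto $\Vlo$. As is usual in perturbation theory \cite{K},
consider $T=\sum_\bla\Pi_\bla\Pi^0_\bla$. The operator $T-1$ strictly raises
the level, so $T$ is invertible. It maps each $\Vlo$ into $\Vl$, hence onto
$\Vl$, and it commutes with $e_{21}$. Now (ii) follows from \eqref{strings}.

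By \eqref{strings}, $\rho_\bla$ maps $\Vlo$ onto $\Sing\Vlo$ with kernel
$e_{21}\Vlo$. Vectors of $\Vlo$ have no components of level less than $k$.
Therefore the same holds for $\Vl$, and $\rho_\bla T=\rho_\bla$ on $\Vlo$. This
gives the isomorphism in (iii). Finally, $\rho_\bla B_{ij}=B^0_{ij}\rho_\bla$
on $\Vl$ by \eqref{generators}.
\end{proof}

\subsection{Cyclic vector}
Set $v_\bla=\Pi_\bla(1)\in\Vl$. This vector has degree zero.

\begin{lem}
\label{cyclic}
The map $\Bl\to\Vl$, $B\mapsto Bv_\bla$, is bijective.
\end{lem}

\begin{proof}
It is classical \cite{W} that the sums $\sum_sz_s^r$ and $\sum_sz_s^rx_s$
generate the algebra $\V^S$. Indeed, symmetric tensors are spanned by tensor
powers, so $\V^S$ is spanned by the products $\prod_sa(z_s,x_s)$ with
$a\in\C[z,x]$. By Newton's identities, such a product is a polynomial in the
sums $\sum_sa(z_s,x_s)^j$.

Thus the level $m$ part of $\V^S$ is spanned by the vectors
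$\sigma\prod_{i=1}^m\bigl(\sum_sz_s^{j_i-1}x_s\bigr)$ with
$\sigma\in\C[\sigma_1,\dots,\sigma_n]$. By \eqref{generators}, such a vector
differs from $\sigma B_{2j_1}\cdots B_{2j_m}(1)$ by terms of smaller level.
Induction on $m$ gives $\V^S=\B\cdot1$, whence $\Vl=\Bl v_\bla$. If
$Bv_\bla=0$, then $B$ annihilates $\Bl v_\bla$ by commutativity, so $B=0$.
\end{proof}

\subsection{Polynomial $Q(u,v)$}
\label{sec Q}
For a $\V$-valued polynomial $F=\sum_mF_m(w)\,p^m$ in new variables $w,p$,
possibly depending on $u$ as well, put
\[
\av F=\sum_m\int_v^u\kappa_m\,F_m(w)\,dw,\qquad
\kappa_m=\frac{(w-u)^m(w-v)^m}{m!}\,.
\]

\begin{lem}
If $F$ does not depend on $u$, then
\begin{gather}
\label{rule1}
\av{(w-u)F}'=-\av F-\av{p\,\der_pF},\\
\label{rule2}
\av{pF}'=\av{p\,\der_wF}+\av{(w-u)F},\\
\label{rule3}
\av F''-\av{\der_wF}'+\av{\der_pF}=0 .
\end{gather}
\end{lem}

\begin{proof}
The polynomial $(w-u)\kappa_m$ vanishes at $w=u$, and its derivative in $u$ is
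$-(m+1)\kappa_m$. This proves \eqref{rule1}. The polynomial $\kappa_{m+1}$
vanishes at $w=u$ and $w=v$, and
$\der_u\kappa_{m+1}=-\der_w\kappa_{m+1}+(w-u)\kappa_m$. Integration by parts
gives \eqref{rule2}. Differentiating \eqref{rule2} and using \eqref{rule1}, we
get \eqref{rule3} with $pF$ in place of $F$. For $F$ independent of $p$, both
$\av F''$ and $\av{\der_wF}'$ equal $\der_wF|_{w=u}$, and \eqref{rule3} holds
again.
\end{proof}

Define
\begin{equation}
\label{Q}
Q(u,v)=\av\Phi\in\V^S[u,v],\qquad \Phi=\prod_{s=1}^n(w-z_s+p\,x_s).
\end{equation}

\begin{prop}
\label{solution}
The polynomial $Q$ is homogeneous of degree $n+1$, where $\deg u=\deg v=1$, and
\[
Q(u,v)=-Q(v,u),\qquad Q'|_{v=u}=W(u),\qquad \D Q=0 .
\]
\end{prop}

\begin{proof}
The product $\Phi$ has degree $n$ if $\deg w=1$ and $\deg p=2$, which gives the
homogeneity. Skew-symmetry is evident. The terms of $\av\Phi$ with $m>0$ are
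divisible by $(u-v)^3$, and the remaining term is $\int_v^uW(w)\,dw$. This
gives the second equality.

Let $\Phi_s$ be $\Phi$ without the $s$-th factor, and $\Phi_{rs}$ be $\Phi$
without the $r$-th and $s$-th factors. Multiplying out these two factors, we
find
\[
(1-P_{rs})\,\Phi=p\,(z_s-z_r)(x_s-x_r)\,\Phi_{rs}.
\]
Since $x_s^2=0$, it follows that
\[
H_sQ=x_s\av{(w-z_s)\Phi_s}+x_s\av{p\,\der_w\Phi_s}-\av{p\,\der_p\Phi_s}.
\]
On the other hand,
$Q=\av{(w-u)\Phi_s}+x_s\av{p\,\Phi_s}+(u-z_s)\av{\Phi_s}$, so \eqref{rule1} and
\eqref{rule2} give
\[
Q'=x_s\av{(w-u)\Phi_s}+x_s\av{p\,\der_w\Phi_s}-\av{p\,\der_p\Phi_s}
+(u-z_s)\av{\Phi_s}' .
\]
Therefore $Q'-H_sQ=(u-z_s)\bigl(\av{\Phi_s}'-\av{x_s\Phi_s}\bigr)$. We have
$\sum_s\Phi_s=\der_w\Phi$ and $\sum_sx_s\Phi_s=\der_p\Phi$. Hence, by
\eqref{gaudin} and \eqref{rule3},
\[
\D Q=\av\Phi''-\av{\der_w\Phi}'+\av{\der_p\Phi}=0 .\qedhere
\]
\end{proof}

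\begin{rem}
We indicate the origin of formula \eqref{Q}; this is not used below. For $K=0$,
solutions are expressed in \cite{KP} through sums of symmetrizers. On
$(\C^2)^{\otimes n}$, their generating function can be rewritten as $u-v$ times
the average of $\bigotimes_s(X-z_s)$ over the Hermitian matrices $X$ with
eigenvalues $u,v$. Inserting the weight $e^{\tr KX}$ and applying the result to
$v_+^{\otimes n}$ leads to \eqref{Q}, with $w=X_{11}$.
\end{rem}

\section{Algebra $\Ol$}
\label{sec O}

\subsection{Differential operators of type $\bla$}
\label{sec type}
Let $R$ be a commutative $\C$-algebra. We say that an operator
$D=\der^2+A_1\der+A_2$ with $A_1,A_2\in R[[u^{-1}]]$ has {\it type $\bla$} if
\[
A_1=-n\,u^{-1}+O(u^{-2}),\qquad
A_2=b\,u^{-1}+(kl+\varepsilon)\,u^{-2}+O(u^{-3}),
\]
where $b,\varepsilon\in R$ are nilpotent. Let $y=\sum_jy_ju^j\in R[u]$ satisfy
$Dy=0$, and put $y_{-1}=0$. Since $k+l=n+1$, the coefficient of $u^{j-2}$ in
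this equation gives
\begin{equation}
\label{recursion}
b\,y_{j-1}+\bigl((j-k)(j-l)+\varepsilon\bigr)\,y_j\ \in\ \sum_{i>j}R\,y_i .
\end{equation}
Two solutions $f,g\in R[u]$ form a {\it normalized pair} if $f_k=g_l=1$ and
$f_l=g_k=0$. We write $\Wr(f,g)=fg'-f'g$.

\begin{lem}
\label{pair}
Let $f,g$ be a normalized pair for an operator $D$ of type $\bla$.
\begin{enumerate}
\item[(i)] The coefficients $f_{k+i}$ and $g_{l+i}$ lie in $b^iR$ for all $i>0$.
\item[(ii)] There is an invertible element $c\in R$ such that
\begin{equation}
\label{wronskians}
\Wr(f,g)=c\,u^n+O(u^{n-1}),\qquad \Wr(f',g')=c\,b\,u^{n-1}+O(u^{n-2}),
\end{equation}
and we have
\begin{equation}
\label{Dfg}
D=\der^2-\frac{\Wr(f,g)'}{\Wr(f,g)}\,\der+\frac{\Wr(f',g')}{\Wr(f,g)}\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let either $y=f$, $j>k$, or $y=g$, $j>l$. We show that $y_j\in b\,y_{j-1}R$ by
descending induction on $j$. This is trivial if $y_j=0$, which covers large $j$
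and the case $y=f$, $j=l$. Otherwise $(j-k)(j-l)\ne0$. By the induction
hypothesis, all $y_i$ with $i>j$ lie in $b\,y_jR$. So \eqref{recursion} becomes
$b\,y_{j-1}+\bigl((j-k)(j-l)+\varepsilon_j\bigr)y_j=0$ with $\varepsilon_j$
nilpotent, and the coefficient of $y_j$ is invertible. This proves (i).

By (i), modulo $b$ the polynomials $f,g$ are monic of degrees $k,l$. So the
coefficient $c$ of $u^n$ in $\Wr(f,g)$ is congruent to $l-k$ and is invertible.
The equations $Df=Dg=0$ imply
\[
\Wr(f,g)'=-A_1\Wr(f,g),\qquad \Wr(f',g')=A_2\Wr(f,g).
\]
Comparing the leading terms in the first equality, we see that $\Wr(f,g)$ has
degree $n$. Part (ii) follows.
\end{proof}

\subsection{Algebras $\Ol$ and $\Olo$}
We recall the definitions from \cite{MTV4}. Let
\begin{equation}
\label{fg}
\begin{aligned}
f(u)&=\sum_{0\leqslant i<k}f_iu^i+u^k+\sum_{i=1}^d\tilde f_{k+i}b^i\,u^{k+i},\\
g(u)&=\sum_{0\leqslant i<l,\ i\ne k}g_iu^i+u^l
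+\sum_{i=1}^d\tilde g_{l+i}b^i\,u^{l+i},
\end{aligned}
\end{equation}
where $b\in\A_d$ and $f_i,g_i,\tilde f_{k+i},\tilde g_{l+i}$ are indeterminates.
Let $\Olo$ be the algebra of polynomials in the $n$ variables $f_i,g_i$. These
are the coordinates on the Schubert cell of planes in $\C[u]$ spanned by two
polynomials of degrees $k$ and $l$.

Let $\mathcal C$ be the subalgebra of
$\A_d[f_i,g_i,\tilde f_{k+i},\tilde g_{l+i}]$ generated by $b$ and the
coefficients of $f,g$. The algebra $\Ol$ is the quotient of $\mathcal C$ by
relations \eqref{wronskians}, in which $c$ stands for the coefficient of $u^n$
in $\Wr(f,g)$. We keep the same letters for the images in $\Ol$. The grading on
$\Ol$, $\Olo$ and $\A_d$ is fixed by the requirement that $b,u,f(u),g(u)$ have
degrees $-1,1,k,l$, respectively.

Modulo the nilpotent elements $b$, $\tilde f_{k+i}b^i$, $\tilde g_{l+i}b^i$, we
have $c=l-k$ and $\Wr(f',g')=kl(l-k)u^{n-2}+O(u^{n-3})$. Hence $c$ is
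invertible in $\Ol$, and the right-hand side of \eqref{Dfg} is an operator of
type $\bla$ over $\Ol$, with the normalized pair $f,g$. Define the elements
$F_{ij}\in\Ol$ by writing this operator as
\[
\der^2+\sum_{j\geqslant1}F_{1j}u^{-j}\,\der+\sum_{j\geqslant1}F_{2j}u^{-j}.
\]

\begin{lem}
\label{onto}
The graded homomorphism $q_\bla:\A_d\otimes\Olo\to\Ol$, which sends $b,f_i,g_i$
to the elements with the same names, is surjective.
\end{lem}

\begin{proof}
By Lemma \ref{pair}(i), the remaining generators $\tilde f_{k+i}b^i$,
$\tilde g_{l+i}b^i$ lie in $b\,\Ol$. Thus
$\Ol=\operatorname{im}q_\bla+b\,\Ol$. Iterate this equality and use
$b^{d+1}=0$.
\end{proof}

\section{Isomorphisms}
\label{sec iso}

\subsection{Normalized pair over $\Bl$}
We denote elements of $\B$ and their images in $\Bl$ by the same letters. By
Lemma \ref{components}, $\D$ is an operator of type $\bla$ over $\Bl$, with
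$b=e_{21}$. By Lemma \ref{cyclic}, there are unique $Q_{ij}\in\Bl$ such that
\[
\Pi_\bla Q(u,v)=\sum_{i,j}u^iv^j\,Q_{ij}\,v_\bla .
\]
Proposition \ref{solution} and Lemma \ref{cyclic} show that the matrix
$(Q_{ij})$ is skew-symmetric, and that each of its columns, hence each of its
rows, is the sequence of coefficients of a solution $y\in\Bl[u]$ of $\D y=0$.
They also show that $\deg Q_{ij}=k+l-i-j$ and, since $W(u)$ is monic,
\begin{equation}
\label{unit}
\sum_{i+j=n+1}i\,Q_{ij}=1 .
\end{equation}

\begin{lem}
\label{invertible}
The element $Q_{kl}$ is invertible in $\Bl$. The polynomials
\[
\hat f(u)=Q_{kl}^{-1}\sum_iQ_{il}\,u^i,\qquad
\hat g(u)=Q_{kl}^{-1}\sum_jQ_{kj}\,u^j
\]
form a normalized pair for $\D$ and are homogeneous of degrees $k$ and $l$.
\end{lem}

\begin{proof}
Suppose that $Q_{kl}$ lies in a maximal ideal, and pass to the residue field.
There $b=\varepsilon=0$, and \eqref{recursion} with $j=\deg y$ shows that a
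nonzero polynomial solution has degree $k$ or $l$. So a solution with
$y_k=y_l=0$ vanishes. This applies to the columns $k$ and $l$ of $(Q_{ij})$,
and therefore to every row. Thus all $Q_{ij}$ vanish, contrary to \eqref{unit}.
The other claims follow from the properties of $(Q_{ij})$ listed above.
\end{proof}

\begin{example}
Let $n=1$, so that $k=0$, $l=2$. Omitting the index of $z_1,x_1$, we have
\[
Q=\frac{(u-z)^2-(v-z)^2}2-\frac{x\,(u-v)^3}6\,,\qquad
\hat f=1+xu,\qquad \hat g=-2zu+u^2-\frac{xu^3}3\,.
\]
\end{example}

\subsection{Isomorphisms $\tau_\bla$ and $\mu_\bla$}

\begin{thm}
\label{main}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $q_\bla:\A_d\otimes\Olo\to\Ol$ is an isomorphism of graded
algebras.
\item[(ii)] The elements $F_{ij}$ generate $\Ol$, and the assignment
$F_{ij}\mapsto B_{ij}$ defines an isomorphism of graded algebras
$\tau_\bla:\Ol\to\Bl$. It sends $b,f,g$ to $e_{21},\hat f,\hat g$.
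\item[(iii)] The map $\mu_\bla:\Ol\to\Vl$, $F\mapsto\tau_\bla(F)v_\bla$, is an
isomorphism of graded vector spaces, and
$\mu_\bla(FG)=\tau_\bla(F)\mu_\bla(G)$. Thus the $\Bl$-module $\Vl$ is the
regular representation of $\Ol$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $e_{21}^{d+1}=0$ in $\Bl$. So by Lemma \ref{pair}(i), the polynomials
$\hat f,\hat g$ are obtained from \eqref{fg} by substituting $e_{21}$ for $b$
and suitable elements of $\Bl$ for the indeterminates. Restrict this
substitution to $\mathcal C$. By Lemma \ref{pair}(ii), it factors through a
homomorphism $\tau_\bla:\Ol\to\Bl$, and $\tau_\bla(F_{ij})=B_{ij}$. In
particular, $\tau_\bla$ is surjective. It is graded by Lemma \ref{invertible}.

By Lemma \ref{onto}, the map $\theta=\tau_\bla q_\bla$ is also surjective.
Suppose that its kernel contains a nonzero element. Multiplying that element by
a power of $b$, we find a nonzero $h\in\Olo$ with $e_{21}^d\,\theta(h)=0$.
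Choose $s_1,\dots,s_n\in\Olo$ such that $\theta(s_i)\equiv\sigma_i$ modulo
$e_{21}\Bl$. Any $n+1$ polynomials in $n$ variables are algebraically
dependent, so $P(h,s_1,\dots,s_n)=0$ for some nonzero polynomial $P$.
Cancelling a power of $h$, we may assume that $P$ is not divisible by its first
variable. Apply $\theta$ and multiply by $e_{21}^d$. We get
\[
P(0,\sigma_1,\dots,\sigma_n)\,e_{21}^d=0\qquad\text{on }\Vl .
\]
The first factor is a nonzero polynomial in $z_1,\dots,z_n$, so it acts
injectively on $\V$. This contradicts Lemma \ref{components}(ii).

Hence $\theta$ is injective, and both surjections $q_\bla$, $\tau_\bla$ are
isomorphisms. The elements $F_{ij}$ generate $\Ol$ because their images
generate $\Bl$. Part (iii) follows from (ii) and Lemma~\ref{cyclic}.
\end{proof}

\begin{rem}
Two normalizations differ from those printed in \cite{MTV4}. We choose the sign
of $F_{1j}$ so that $F_{11}=B_{11}=-n$. Also, our generator $v_\bla$ has degree
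zero, as it must if $\mu_\bla$ is to be graded. The vector of degree $2k-n$
named in \cite{MTV4} is proportional to $e_{21}^dv_\bla$.
\end{rem}

\subsection{Fibers of the Wronski map}
Write $c^{-1}\Wr(f,g)=u^n+\sum_s(-1)^s\Sigma_s\,u^{n-s}$ with
$\Sigma_s\in\Ol$. For $\ba\in\C^n$, let $\mathcal M_{\bla,\ba}$ be the
generalized eigenspace of $B_{22}$ for the eigenvalue $c_\bla$ in the module
$\V^S/\sum_s(\sigma_s-a_s)\V^S$.

\begin{cor}
We have $\tau_\bla(\Sigma_s)=\sigma_s$. The maps $\tau_\bla$, $\mu_\bla$
identify the $\B$-module $\mathcal M_{\bla,\ba}$ with the regular
representation of $\Ol/(\Sigma_1-a_1,\dots,\Sigma_n-a_n)$.
\end{cor}

\begin{proof}
The monic polynomials $\tau_\bla(c^{-1}\Wr(f,g))$ and $W(u)$ have the same
logarithmic derivative $-B_1(u)$, so they coincide. By Lemma
\ref{components}(i), $\mathcal M_{\bla,\ba}=\Vl/\sum_s(\sigma_s-a_s)\Vl$.
\end{proof}

\section{Comparison of $\B$ and $\B^0$}
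\label{sec comp}

\subsection{Isomorphism $\tau^0_\bla$}
By Theorem \ref{main}(i), $\Ol/b\,\Ol=\Olo$. Let $F^0_{ij}\in\Olo$ be the image
of $F_{ij}$, and let $v^0_\bla=\rho_\bla(v_\bla)$. We first recover the $\glt$
case of Theorems 5.3 and 5.6 of \cite{MTV3}.

\begin{cor}
\label{zero}
The assignment $F^0_{ij}\mapsto B^0_{ij}$ defines an isomorphism of graded
algebras $\tau^0_\bla:\Olo\to\Blo$. The $\Blo$-module $\Sing\Vlo$ is freely
generated by the vector $v^0_\bla$ of degree zero.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{components}(iii), the map
$\rho_\bla\mu_\bla$ induces a graded linear isomorphism $\Olo\to\Sing\Vlo$. It
sends $1$ to $v^0_\bla$ and transforms multiplication by $F^0_{ij}$ into
$B^0_{ij}$. The elements $F^0_{ij}$ generate $\Olo$. It remains to notice that
$\Blo$ acts faithfully on $\Sing\Vlo$, because the map \eqref{strings} commutes
with $\B^0$.
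\end{proof}

In particular, $B_{ij}\mapsto B^0_{ij}$ defines an epimorphism
$p^\B_\bla:\Bl\to\Blo$ with kernel $e_{21}\Bl$. It corresponds to the
projection $\Ol\to\Olo$ under $\tau_\bla$ and $\tau^0_\bla$.

\subsection{Isomorphisms $\nu_\bla$ and $\eta_\bla$}
Let $b^j\otimes B\in\A_d\otimes\Blo$ act on $\Vlo$ as $e_{21}^jB$. Set
\[
\nu_\bla=\tau_\bla\,q_\bla\,\bigl(\mathrm{id}\otimes(\tau^0_\bla)^{-1}\bigr)
\ :\ \A_d\otimes\Blo\to\Bl .
\]

\begin{thm}
\label{comparison}
The map $\nu_\bla$ is an isomorphism of graded algebras, with
$\nu_\bla(b\otimes1)=e_{21}$ and $p^\B_\bla\nu_\bla(1\otimes B)=B$. The formula
\[
\eta_\bla\bigl(e_{21}^jB\,v^0_\bla\bigr)=\nu_\bla(b^j\otimes B)\,v_\bla,
\qquad j\geqslant0,\quad B\in\Blo,
\]
defines an isomorphism of graded vector spaces $\eta_\bla:\Vlo\to\Vl$. Together,
$\nu_\bla$ and $\eta_\bla$ identify the $\A_d\otimes\Blo$-module $\Vlo$ with
the $\Bl$-module $\Vl$.
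\end{thm}

\begin{proof}
The map $\nu_\bla$ is a composition of graded isomorphisms, and the two
equalities follow from its definition. By \eqref{strings} and Corollary
\ref{zero}, the vector $v^0_\bla$ freely generates $\Vlo$ over
$\A_d\otimes\Blo$. By Lemma \ref{cyclic}, the vector $v_\bla$ freely generates
$\Vl$ over $\Bl$. Both vectors have degree zero, and $\eta_\bla$ is the map of
modules over $\nu_\bla$ which sends the first generator to the second.
\end{proof}

\end{document}
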